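\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\qed}{{$\diamond$ \bigskip}}
\newcommand{\la}{\lambda}
\newcommand{\spin}[1]{\langle #1 \rangle}
\newcommand{\hspin}[1]{\widehat{\langle #1 \rangle}}
\newcommand{\tS}{\widetilde{S}_n}
\newcommand{\tA}{\widetilde{A}_n}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{\bf Functions on a single cycle type,\\
products of spin characters,\\
and the staircase square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two results of Bessenrodt, which detect constituents
in products of spin characters and in the square of the staircase character
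of $S_n$ by a single character value. Both are obtained by multiplying a
character with a function that vanishes outside one cycle type. For spin
products, this replaces critical classes and a case analysis by one scalar
product. For the staircase, we construct such a function from Young
subgroups, so that spin characters are no longer needed. The construction
also shows that the multiplicity of an irreducible character in the
staircase square is at least the absolute value of that character on the
class of staircase cycle type.
\end{abstract}

\section{Introduction}

It is hard in general to decide whether a given irreducible character of the
symmetric group $S_n$ occurs in the product of two others. Much of the work
on this question since 2012 has been guided by the following statement, in
which $[\mu]$ is the irreducible character labelled by the partition~$\mu$.

\smallskip
{\bf Saxl's Conjecture } For $n=k(k+1)/2$ and $\rho_k=(k,k-1,\ldots,1)$,
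every irreducible character of $S_n$ occurs in $[\rho_k]^2$.
\medskip

Building on an idea of Bessenrodt and Behns \cite{BB}, Pak, Panova and
Vallejo \cite{PPV} showed that $[\mu]$ occurs if it is nonzero on the class
given by the principal hook lengths of $\rho_k$. Ikenmeyer \cite{I} settled
the partitions comparable to $\rho_k$ in the dominance order. The whole
conjecture was proved in 2026 by OpenAI \cite{OAI}, through an induction on
cyclic submodules of the tensor square; see Slonim \cite{Sl} for an
exposition.

\smallskip

Our subject is the main theorem of Bessenrodt's paper \cite{B}. It concerns
the spin characters of a double cover $\tS$ labelled by a partition $\la$
into distinct parts: if $[\mu]$ is nonzero on cycle type $\la$, then $[\mu]$
occurs in a product of two such characters \cite[Theorem~4.3]{B}, with a
multiplicity that is bounded below by this value \cite[Theorem~4.11]{B}. Its
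main application is the criterion that $[\mu]$ occurs in $[\rho_k]^2$
whenever it is nonzero on cycle type $\rho_k$ \cite[Corollary~4.4]{B}.

The proof in \cite{B} starts from Schur's description of the spin
characters. It determines how conjugacy classes split in $\tS$ and in the
double cover $\tA$ of the alternating group, and it selects a ``critical''
pair of classes in each of three cases. The criterion is then deduced with
two further results: a product formula of Bessenrodt and Kleshchev
\cite{BK}, and the decomposition of a product of basic spin characters into
hooks, which comes from Stembridge's work \cite{St}.

\smallskip

We use instead the remark that multiplication by $[\mu]$ acts as a scalar on
functions supported on one cycle type. For spin products, we apply it to the
difference of two characters. This is a shortening of Bessenrodt's argument
and rests on the same classical theorem of Schur, but it needs neither the
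splitting of classes nor a distinction of cases. For the staircase, the
argument is of a different kind. We write down a matrix coefficient of
$[\rho_k]$ that is supported on cycle type $\rho_k$. No double cover appears,
and the only facts needed about the characters of $S_n$ are the dominance
condition in Young's rule and the effect of the sign character. The criterion
is of course also a consequence of \cite{OAI}, whose much longer proof we do
not use.

\smallskip

The paper is arranged as follows. Section~2 fixes the notation and states the
classical results to be used. In Section~3 we construct the function for the
staircase. Section~4 contains the proofs of Bessenrodt's theorem, including
its quantitative form (Theorem~\ref{thm:spin}), and of her criterion
(Theorem~\ref{thm:criterion}). In Section~5 we sharpen the criterion to a
lower bound for Kronecker coefficients.

\section{Preliminaries}

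Let $P(n)$ be the set of partitions of $n$, and $D(n)$ the subset of those
with distinct parts. A partition in $D(n)$ with $l$ parts belongs to $D^+(n)$
if $n-l$ is even, and to $D^-(n)$ otherwise. We write $\mu'$ for the
transpose of $\mu$ and $\trianglerighteq$ for the dominance order;
transposition reverses this order. The value of $[\mu]$ on cycle type $\la$
is denoted by $[\mu](\la)$, and the scalar product of class functions on a
finite group $G$ by $(\,\cdot\,,\cdot\,)_G$. The characters $[\mu]$ are real,
so the Kronecker coefficient
$$g(\la,\mu,\nu)=([\la][\mu],[\nu])_{S_n}$$
is symmetric in its three arguments. We recall two facts from
\cite[Chapter~2]{JK}.
\begin{enumerate}
\item[(Y1)] If $[\nu]$ occurs in the permutation character on the cosets of a
Young subgroup of type $\la$, then $\nu\trianglerighteq\la$.
\item[(Y2)] For all $\nu\in P(n)$ we have $\sgn\cdot[\nu]=[\nu']$.
\end{enumerate}

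Let $R$ be a complex representation of a finite group $G$ on a space $V$,
with character $\chi$. Its {\em matrix coefficients} are the functions
$x\mapsto\tr(FR(x))$, where $F\in\mathrm{End}(V)$. They form a vector space
$M(\chi)$ which contains $\chi$. The following facts are standard (see
\cite[Chapters~2 and~6]{Se}).
\begin{enumerate}
\item[(M1)] The space of all complex functions on $G$ is the direct sum of
the $M(\chi)$, $\chi\in\Irr(G)$. For irreducible $R$, the function determines
the operator~$F$.
\item[(M2)] For any character $\psi$, the space $M(\psi)$ is the sum of the
$M(\chi)$ over the irreducible constituents $\chi$ of $\psi$.
\item[(M3)] For characters $\psi$ and $\chi$, pointwise multiplication maps
$M(\psi)\times M(\chi)$ into $M(\psi\chi)$.
\end{enumerate}

Whenever double covers are involved, we take $n\ge4$. We regard $[\mu]$ also
as a character of $\tS$ and of its subgroups. An element has {\em type} $\la$
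if its image in $S_n$ has cycle type $\la$. A {\em spin character} is the
character of a representation in which the kernel of $\tS\to S_n$ acts by
$\pm1$ nontrivially.

In Schur's classification, each $\la\in D^+(n)$ labels one irreducible spin
character $\spin{\la}=\sgn\cdot\spin{\la}$ of $\tS$. Its restriction to $\tA$
is the sum of two distinct conjugate irreducible characters
$\spin{\spin{\la}}_\pm$. Each $\la\in D^-(n)$ labels two distinct irreducible
spin characters $\spin{\la}_+$ and $\spin{\la}_-=\sgn\cdot\spin{\la}_+$ of
$\tS$. We fix a notation that covers both situations:
$$
\begin{array}{c|cccc}
 & G & \chi_\pm & \spin{\la}_{(\pm)} & \hspin{\la}\\[3pt]
\hline
\la\in D^+(n) & \rule{0pt}{15pt}\tA & \spin{\spin{\la}}_\pm & \spin{\la} & \spin{\la}\\[3pt]
\la\in D^-(n) & \tS & \spin{\la}_\pm & \spin{\la}_\pm & \spin{\la}_++\spin{\la}_-
\end{array}
$$
Thus $\chi_+$ and $\chi_-$ are distinct irreducible characters of $G$. The
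character $\hspin{\la}$ restricts to $\chi_++\chi_-$ on $G$, and $\chi_\pm$
induces to $\spin{\la}_{(\pm)}$ on $\tS$. From Schur's description of the
character values \cite{Schur} (see also \cite[Chapter~8]{HH} and
\cite[Section~7]{St}) we need only this:
\begin{enumerate}
\item[(S)] The character $\hspin{\la}$ is real, and $\chi_+$ and $\chi_-$
agree on every element of $G$ that is not of type $\la$.
\end{enumerate}

Finally, we record the evident identity on which all our proofs depend. If a
function $f$ on $S_n$, $\tS$ or $\tA$ vanishes outside type $\la$, then
\begin{equation}\label{eq:eigen}
[\mu]\cdot f=[\mu](\la)\,f\qquad\text{for all }\mu\in P(n).
\end{equation}
This is the familiar reason why character values are the eigenvalues of
multiplication by a character.

\section{Young subgroups and the staircase}

Let $k\ge1$ and $n=k(k+1)/2$. By a {\em division} we mean a decomposition
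$B=(B_1,\ldots,B_k)$ of $\{1,\ldots,n\}$ into disjoint sets such that
$i\in B_i$ for all $i$, and such that $i\mapsto|B_i|$ is a permutation of
$\{1,\ldots,k\}$. Let $\varepsilon(B)$ be the sign of this permutation. The
elements of $S_n$ that map each $B_i$ to itself form a Young subgroup $S_B$
of type $\rho_k$. Writing $1_{S_B}$ for its indicator function, we set
$$f_k=\sum_B\varepsilon(B)\,1_{S_B}\,,$$
where $B$ runs over all divisions.

For example, for $k=2$ the divisions are $(\{1\},\{2,3\})$ and
$(\{1,3\},\{2\})$. The two contributions at the identity cancel, and $f_2$ is
$1$ on $(2\,3)$, $-1$ on $(1\,3)$ and zero elsewhere. The same cancellation
takes place in general.

\begin{lm}\label{lm:support}
The function $f_k$ is nonzero, and it vanishes outside cycle type~$\rho_k$.
\end{lm}

\proof
Fix $\sigma\in S_n$, and let $C_i$ be the orbit of $i$ under $\sigma$, for
$1\le i\le k$. The value $f_k(\sigma)$ is the sum of $\varepsilon(B)$ over
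the divisions with $\sigma\in S_B$. Each of these has $C_i\subseteq B_i$ for
all~$i$.

Suppose that $|C_i|=|C_j|$ for some $i\ne j$, and fix such a pair. Moving
$B_i\setminus C_i$ into the $j$th set and $B_j\setminus C_j$ into the $i$th
set is an involution on the divisions with $\sigma\in S_B$. It interchanges
$|B_i|$ and $|B_j|$, so it changes the sign. Hence $f_k(\sigma)=0$.

Otherwise the $C_i$ are $k$ orbits of different sizes. As $n=1+\cdots+k$,
these sizes are $1,\ldots,k$ in some order, and there are no other orbits.
Then $\sigma$ has cycle type $\rho_k$, and $(C_1,\ldots,C_k)$ is the only
division that contributes, so $f_k(\sigma)=\pm1$. This case occurs whenever
the orbits of $\sigma$ are the sets of a division.
\qed

We now apply Young's classical argument that a permutation character and the
sign twist of the transposed one have only one constituent in common.

\begin{prop}\label{prop:staircase}
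The function $f_k$ lies in $M([\rho_k])$.
\end{prop}

\proof
The value $1_{S_B}(\sigma)$ is a diagonal entry of the permutation matrix of
$\sigma$ on the cosets of $S_B$. By (Y1) and (M2) we therefore have
$$f_k\in\bigoplus_{\nu\,\trianglerighteq\,\rho_k}M([\nu]).$$
By Lemma~\ref{lm:support}, $f_k=\pm\sgn\cdot f_k$. Using (Y2), (M3) and
$\rho_k'=\rho_k$, we obtain
$$f_k\in\bigoplus_{\nu\,\trianglerighteq\,\rho_k}M([\nu'])
=\bigoplus_{\nu\,\trianglelefteq\,\rho_k}M([\nu]).$$
By (M1), the two sums intersect in $M([\rho_k])$.
\qed

\begin{rem}{\rm
The model for $f_k$ is the classical Jacobian identity
$$dp_1\wedge\cdots\wedge dp_k=k!\;dh_1\wedge\cdots\wedge dh_k
=\pm k!\;de_1\wedge\cdots\wedge de_k$$
for the power sum, complete and elementary symmetric functions. Its three
terms correspond to the single cycle type, the Young subgroups and the sign
twist above.
}\end{rem}

\section{Constituents in spin products and in the staircase square}

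We begin with Bessenrodt's main theorem. The statement below contains both
Theorem~4.3 and Theorem~4.11 of \cite{B}.

\begin{theorem}\label{thm:spin}
Let $n\ge4$, $\la\in D(n)$ and $\mu\in P(n)$. With $G$ and $\chi_\pm$ as in
Section~2, put $m_\pm=([\mu]\chi_+,\chi_\pm)_G$. Then
$$m_+-m_-=[\mu](\la),$$
and $m_++m_-$ is the multiplicity of $[\mu]$ in
$\spin{\la}_{(\pm)}\hspin{\la}$. In particular,
$$|[\mu](\la)|\le\max(m_+,m_-)\le
\bigl(\spin{\la}_{(\pm)}\hspin{\la},[\mu]\bigr)_{\tS},$$
and the right hand side is congruent to $[\mu](\la)$ modulo~$2$.

Hence, if $[\mu](\la)\ne0$, then $[\mu]$ occurs in
$\spin{\la}_{(\pm)}\hspin{\la}$, and so in a product of two irreducible spin
characters labelled by $\la$.
\end{theorem}

\proof
By (S), we may apply (\ref{eq:eigen}) to $\chi_+-\chi_-$. As $[\mu]$ is real,
this gives
$$m_+-m_-=\bigl(\chi_+,[\mu]\cdot(\chi_+-\chi_-)\bigr)_G
=[\mu](\la)\,(\chi_+,\chi_+-\chi_-)_G=[\mu](\la).$$
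Frobenius reciprocity and the reality of $[\mu]$ and $\hspin{\la}$ give
$$m_++m_-=\bigl([\mu]\spin{\la}_{(+)},\hspin{\la}\bigr)_{\tS}
=\bigl(\spin{\la}_{(+)}\hspin{\la},[\mu]\bigr)_{\tS}.$$
Since $\sgn\cdot\hspin{\la}=\hspin{\la}$, we may replace $\spin{\la}_{(+)}$
by $\spin{\la}_{(-)}$ here. The remaining claims hold because $m_+$ and $m_-$
are nonnegative integers.
\qed

Next we prove the criterion \cite[Corollary~4.4]{B}. The proof is independent
of Theorem~\ref{thm:spin} and of (S).

\begin{theorem}\label{thm:criterion}
Let $k\ge1$, $n=k(k+1)/2$ and $\mu\in P(n)$. If $[\mu](\rho_k)\ne0$, then
$[\mu]$ occurs in $[\rho_k]^2$.
\end{theorem}

\proof
By Lemma~\ref{lm:support} and (\ref{eq:eigen}) we have
$[\mu]\cdot f_k=[\mu](\rho_k)\,f_k\ne0$. By
Proposition~\ref{prop:staircase} and (M3), this function lies both in
$M([\mu][\rho_k])$ and in $M([\rho_k])$. By (M1) and (M2), $[\rho_k]$ occurs
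in $[\mu][\rho_k]$, that is, $g(\rho_k,\rho_k,\mu)>0$.
\qed

\section{A lower bound for the multiplicities}

Pak and Panova \cite[Theorem~1.1]{PP} turned the criterion of \cite{PPV} into
the inequality $g(\la,\la,\mu)\ge|[\mu](h(\la))|$, where $\la=\la'$ and
$h(\la)$ is the partition of principal hook lengths of $\la$. The function
$f_k$ gives the corresponding refinement of Theorem~\ref{thm:criterion}, by
means of a general lemma.

\begin{lm}\label{lm:norm}
Let $G$ be a finite group, $\chi\in\Irr(G)$ and $0\ne f\in M(\chi)$. If
$\psi$ is a character of $G$ with $\psi\cdot f=cf$ for a constant $c$, then
$(\psi\chi,\chi)_G\ge|c|$.
\end{lm}

\proof
Let $R$ and $T$ be unitary representations on spaces $V$ and $W$, with
characters $\chi$ and $\psi$, and write $f(x)=\tr(FR(x))$. Then
$$c\,f(x)=\psi(x)f(x)=\tr\bigl((1\otimes F)(T(x)\otimes R(x))\bigr).$$
Decompose $W\otimes V$ into an orthogonal sum of irreducible submodules, and
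compute the trace on each summand. Exactly $m=(\psi\chi,\chi)_G$ summands are
isomorphic to $V$; let $u_1,\ldots,u_m:V\to W\otimes V$ be isometric $G$-maps
onto them. The $i$th of these contributes $\tr(u_i^*(1\otimes F)u_iR(x))$.
All other summands contribute matrix coefficients of irreducible characters
different from $\chi$. Hence (M1) gives
$$cF=\sum_{i=1}^m u_i^*(1\otimes F)u_i\,.$$
Taking operator norms, we get $|c|\,\|F\|\le m\,\|F\|$, and $F\ne0$.
\qed

\begin{theorem}\label{thm:bound}
For $k\ge1$ and every partition $\mu$ of $k(k+1)/2$,
$$g(\rho_k,\rho_k,\mu)\ge|[\mu](\rho_k)|\,.$$
\end{theorem}

\proof
By Lemma~\ref{lm:support}, Proposition~\ref{prop:staircase} and
(\ref{eq:eigen}), we may apply Lemma~\ref{lm:norm} with $\chi=[\rho_k]$,
$f=f_k$, $\psi=[\mu]$ and $c=[\mu](\rho_k)$.
\qed

\begin{rem}{\rm
We have not found Theorem~\ref{thm:bound} in the literature. The bound in
\cite[Theorem~4.11]{B} concerns spin products, and the passage from these to
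$[\rho_k]^2$ by the formula of \cite{BK} involves division by a power of~$2$
that grows with $k$.
}\end{rem}

\begin{thebibliography}{99}

\bibitem{B} C.~Bessenrodt, Critical classes, Kronecker products of spin
characters, and the Saxl conjecture, Algebr. Comb. 1 (2018), 353--369;
arXiv:1704.00707. Results are numbered as in the preprint of April 2017.

\bibitem{BB} C.~Bessenrodt, C.~Behns, On the Durfee size of Kronecker
products of characters of the symmetric group and its double covers,
J. Algebra 280 (2004), 132--144.

\bibitem{BK} C.~Bessenrodt, A.~Kleshchev, On Kronecker products of spin
characters of the double covers of the symmetric groups, Pacific J. Math. 198
(2001), 295--305.

\bibitem{HH} P.~N.~Hoffman, J.~F.~Humphreys, Projective Representations of
the Symmetric Groups, Oxford University Press, 1992.

\bibitem{I} C.~Ikenmeyer, The Saxl conjecture and the dominance order,
Discrete Math. 338 (2015), 1970--1975.

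\bibitem{JK} G.~James, A.~Kerber, The Representation Theory of the Symmetric
Group, Addison-Wesley, 1981.

\bibitem{OAI} OpenAI, A cyclic polytabloid proof of Saxl's conjecture,
preprint, September 2026, github.com/openai/math.

\bibitem{PP} I.~Pak, G.~Panova, Bounds on certain classes of Kronecker and
$q$-binomial coefficients, J. Combin. Theory Ser. A 147 (2017), 1--17.

\bibitem{PPV} I.~Pak, G.~Panova, E.~Vallejo, Kronecker products, characters,
partitions, and the tensor square conjectures, Adv. Math. 288 (2016),
702--731.

\bibitem{Schur} I.~Schur, \"Uber die Darstellung der symmetrischen und der
alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine
Angew. Math. 139 (1911), 155--250.

\bibitem{Se} J.-P.~Serre, Linear Representations of Finite Groups, Springer,
1977.

\bibitem{Sl} Z.~Slonim, The Saxl conjecture, preprint, 2026,
arXiv:2612.02906.

\bibitem{St} J.~R.~Stembridge, Shifted tableaux and the projective
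representations of symmetric groups, Adv. Math. 74 (1989), 87--134.

\end{thebibliography}

\end{document}
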